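\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{conjectureI}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Chern classes of Hilbert schemes on punctual strata}
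\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the degrees of the Chern classes of the Hilbert scheme of points of a projective surface on the loci of subschemes with prescribed lengths at finitely many given points. The contribution of a point of length $2g-1$ is a sum of characteristic polynomials of affine hyperplane arrangements. These polynomials count packings of $g$ dimers on a circle, and they are evaluated at a circle with one site too few. We prove that this contribution has sign $(-1)^{g-1}$ in every dimension. In particular we obtain the degree, and its sign, of the Chern class on every multiple point locus of a generalized Kummer variety. Our motivation is the conjectured positivity of all Chern numbers of hyperk\"ahler manifolds, which we do not prove.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a smooth connected projective surface over $\mathbb{C}$, with topological Euler characteristic $e(S)$, and $S^{[n]}$ is its Hilbert scheme of $n$ points. Cohomology has rational coefficients. For a subvariety $Z$ of a smooth variety $X$, the symbol $\int_Z c(T_X)$ denotes the degree of $c_{\dim Z}(T_X)$ on $Z$. We write $f[n]$ for the coefficient of $q^n$ in a series $f$.

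When $S$ is a K3 surface the Chern numbers of $S^{[n]}$ were computed in low dimensions by Ellingsrud, G\"ottsche and Lehn~\cite{EGL}. Those of the generalized Kummer varieties were computed by Nieper-Wi{\ss}kirchen~\cite{NW}. All of them turned out to be positive, which led to the following conjecture (see also~\cite[Section 4]{OSV} and~\cite{Li}).

\begin{conjectureI}
Every monomial Chern number $\int_X c_{2k_1}\cdots c_{2k_r}$ of an irreducible compact hyperk\"ahler manifold $X$ is positive.
\end{conjectureI}

\emph{We do not settle this conjecture}, not even for these two series of examples. We solve a related problem which is linear in the Chern classes. Namely, we determine their degrees and signs on an infinite family of Nakajima cycles, for all $n$. The relation between the two problems is explained in Section~\ref{sect:relation}.

\subsection{Degrees on punctual strata}

Fix distinct points $p_1,\dots,p_r\in S$, with $r\geq 1$, and positive integers $\bk=(k_1,\dots,k_r)$. Let
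\[
Z_\bk^{[n]}\subset S^{[n]}
\]
be the closure of the locus of subschemes which have length $k_i$ at $p_i$ for every $i$. It has dimension $2n-\sum_i(k_i+1)$, and it is empty if $n<\sum_ik_i$.

For $\bw=(w_1,\dots,w_g)\in\Z_{>0}^g$, let $\mathcal{A}_\bw$ be the set of affine hyperplanes
\[
y_i+\epsilon w_i=y_j+\epsilon' w_j\qquad(i<j,\ \ \epsilon,\epsilon'\in\{0,1\})
\]
in $\R^g$, and let $\chi_\bw(t)$ be its characteristic polynomial. For a large prime $t$, the number $\chi_\bw(t)$ counts the ways to place the dimers $\{y_i,y_i+w_i\}$ on the circle $\Z/t$ without overlap~\cite{Ath}. Put
\[
b_w=\frac{q^w}{(1-q^w)^2},\qquad b_\bw=b_{w_1}\cdots b_{w_g}.
\]

\begin{theorem}\label{thm:formula}
For every $S$ and every $\bk$,
\begin{equation}\label{eq:main}
\sum_n q^n\int_{Z^{[n]}_\bk}c(T_{S^{[n]}})=\prod_{m\geq1}(1-q^m)^{-e(S)}\cdot I_{k_1}(q)\cdots I_{k_r}(q),
\end{equation}
where $I_k=0$ for $k$ even, and
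\begin{equation}\label{eq:packing}
I_{2g-1}=\frac{1}{(2g-1)\,g!}\sum_{\bw\in\Z_{>0}^g}\chi_\bw(2g-1)\,b_\bw .
\end{equation}
\end{theorem}

A circle with $2g-1$ sites cannot hold $g$ dimers. So~\eqref{eq:packing} measures the failure of the counting interpretation of $\chi_\bw$ at the largest circle which is too small. The sign of $I_k$ is not visible from this formula, and we obtain it from a recursion. Write $\sigma(n)$ for the sum of the divisors of $n$.

\begin{theorem}\label{thm:sign}
We have $I_1[n]=\sigma(n)$ and, for $k\geq 3$ and $n\geq 1$,
\begin{equation}\label{eq:rec}
I_k[n]=-\frac{k}{2n^2}\sum_{\substack{i+j=k-1\\ a+b=n}}\frac{(ib-ja)^2}{ij}\,I_i[a]\,I_j[b],
\end{equation}
the sum being over positive integers. Consequently
\[
(-1)^{g-1}I_{2g-1}[n]>0\qquad\text{for all }n\geq 2g-1.
\]
If $e(S)\geq0$ and $k_i=2g_i-1$ for all $i$, then for every $n\geq\sum_i k_i$ the degree $\int_{Z_\bk^{[n]}}c(T_{S^{[n]}})$ is nonzero, of sign $(-1)^{\sum_i(g_i-1)}$.
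\end{theorem}

On a generalized Kummer variety the multiple point does not have to be fixed. Let $A$ be an abelian surface, and let $K_{n-1}\subset A^{[n]}$ be the fiber of the summation map over $0$. For $2\leq k\leq n$, let $D_k\subset A^{[n]}$ be the closure of the locus of subschemes which have length $k$ at some point.

\begin{corollary}\label{cor:kummer}
We have $\int_{K_{n-1}}[D_k]\cdot c(T_{K_{n-1}})=n^4I_k[n]$. This number is zero for $k$ even. For $k=2g-1$ it is nonzero, of sign $(-1)^{g-1}$.
\end{corollary}

\subsection{Relation to the conjecture}\label{sect:relation}

This subsection is motivation only, and is not used later. For a K3 surface, $c(T_{S^{[n]}})$ is the exponential of a linear combination of Nakajima operators supported on small diagonals, with universal coefficients indexed by partitions $\mu$~\cite{BN}. In the description of the cup product by Lehn and Sorger~\cite{LS}, classes of this form multiply with signs which depend only on the number $|\mu|-\ell(\mu)$, the age of the corresponding sector of the orbifold $[S^n/S_n]$. This suggests attacking the conjecture by showing that the universal coefficients have signs governed by the age as well.

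Theorem~\ref{thm:sign} confirms this pattern for the leading coefficients attached to the hook partitions $\mu=(k,1^{n-k})$. Partitions with two or more parts larger than $1$ also contribute to a product of Chern classes, and we do not control their signs. For this reason we obtain no new Chern number of $S^{[n]}$ itself.

\subsection{References to related literature}

The case $r=1$, $n=k$ of Theorem~\ref{thm:formula} concerns the punctual Hilbert scheme, and is equivalent to Boissi\`ere's formula for the Chern classes of $(\mathbb{C}^2)^{[n]}$~\cite{Boi}. Boissi\`ere and Nieper-Wi{\ss}kirchen determined the universal coefficients for partitions with at most two parts~\cite{BN}. The case $k=1$ is the formula of Nekrasov and Okounkov~\cite{NO} in another form. The hook partitions treated here have arbitrarily many parts.

The computation of integrals against $c(T_{S^{[n]}})$ as traces is due to Carlsson and Okounkov~\cite{CO}. Qin and Yu~\cite{QY} used it to write such integrals of tautological classes as signed sums of multiple $q$-zeta values, and Proposition~\ref{prop:trace} is the special case of their computation for point classes. See~\cite{ACCX,Moz} for recent work on the arithmetic nature of these series. The passage from tautological classes to Nakajima classes in Lemma~\ref{lem:cup} is a version of the Kerov--Biane description of cycles by free cumulants~\cite{Bia}. Lemma~\ref{lem:matching} is a classical identity for the Lax matrix of the Calogero--Moser system~\cite{SK}, and Proposition~\ref{prop:power} is a Mayer expansion. We are not aware of formula~\eqref{eq:packing} or of the sign theorem in the literature.

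Concerning the conjecture, Oberdieck, Song and Voisin determined the signs of the Chern \emph{character} numbers of generalized Kummer varieties~\cite{OSV}.

\subsection{Organization of the paper}

Section~\ref{sect:examples} gives examples, and Section~\ref{sect:prelim} collects the results we quote. In Section~\ref{sect:trace} we reduce the degrees in~\eqref{eq:main} to constant terms of powers of one Laurent series. Theorem~\ref{thm:formula} is proved in Section~\ref{sect:dimers}, Theorem~\ref{thm:sign} in Section~\ref{sect:sign}, and Corollary~\ref{cor:kummer} in Section~\ref{sect:kummer}.

\section{First examples}\label{sect:examples}

For $g=1$ the arrangement is empty, so $\chi_w(t)=t$ and
\[
I_1=\sum_wb_w=\sum_n\sigma(n)q^n.
\]
For instance, on the Hilbert square of a K3 surface, $c_2$ has degree $24+3=27$ on the surface of subschemes containing a given point.

For $g=2$ the arrangement consists of four parallel lines if $w_1\neq w_2$, and of three if $w_1=w_2$. So $\chi_\bw(t)$ is $t(t-4)$ or $t(t-3)$ respectively, and
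\[
I_3=-\sum_{v<w}b_vb_w=-(q^3+3q^4+9q^5+15q^6+30q^7+\cdots).
\]
Up to sign this is MacMahon's second generalized divisor sum~\cite{Mac}. By Corollary~\ref{cor:kummer}, $c_2$ has total degree $-81$ on the triple point locus of a generalized Kummer fourfold, that is, degree $-1$ on each of its $81$ components.

The recursion~\eqref{eq:rec} then gives
\[
I_5=2q^5+10q^6+35q^7+\cdots.
\]
The leading coefficients $1,-1,2$ of $I_1,I_3,I_5$ are the signed Catalan numbers of~\cite{Boi}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Nakajima operators}

Put $H_n=H^*(S^{[n]})$. We use the conventions of~\cite{LQW,QY} for the Nakajima operators $\fa_j(\alpha):H_n\to H_{n-j}$, where $j\neq 0$ and $\alpha\in H^*(S)$. For even classes $\alpha,\beta$ they satisfy
\begin{equation}\label{eq:heis}
[\fa_i(\alpha),\fa_j(\beta)]=-i\,\delta_{i+j,0}\int_S\alpha\beta .
\end{equation}
We abbreviate $\fa_j=\fa_j(\pt)$, where $\pt$ is the class of a point. By~\eqref{eq:heis}, \emph{the operators $\fa_j$ all commute with one another}.

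Let $\one=\exp(\fa_{-1}(1))|0\rangle\in\prod_nH_n$ be the sum of the units. By the definition of the creation operators~\cite{Nak},
\begin{equation}\label{eq:class}
\sum_n[Z_\bk^{[n]}]=\fa_{-k_1}\cdots\fa_{-k_r}\one .
\end{equation}
For $j>0$, equation~\eqref{eq:heis} gives
\begin{equation}\label{eq:unit}
\fa_j\one=-\delta_{j,1}\one .
\end{equation}

For $m\geq1$ define
\[
\fM_m=\sum_{j_1+\dots+j_m=0}\fa_{j_1}\cdots\fa_{j_m},
\]
where the $j_i$ are nonzero integers. Thus $\fM_1=0$. Each $\fM_m$ preserves $H_n$, and only finitely many of its terms are nonzero there.

We quote two theorems. The first is~\cite[Theorem 4.6]{LQW} applied to the point class. All the correction terms in that theorem vanish here, since they involve the product of $\pt$ with a class of positive degree.

\begin{theorem}[Li--Qin--Wang]\label{thm:LQW}
For $m\geq2$, the operator $\fM_m$ on $H_n$ is the cup product with a class of even degree, namely $-m!$ times the tautological class $G_{m-2}(\pt,n)$.
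\end{theorem}

The second is the main theorem of~\cite{CO} combined with the Lefschetz trace formula, in the normalization of~\cite[Section 3]{QY}. We write $\pr_n$ for the projection onto $H_n$, and $\str$ for the supertrace.

\begin{theorem}[Carlsson--Okounkov]\label{thm:CO}
Put
\[
W=\exp\Big(\sum_{j>0}\tfrac1j\,\fa_{-j}(1-K_S)\Big)\exp\Big(-\sum_{j>0}\tfrac1j\,\fa_j(1)\Big).
\]
For every class $\gamma\in H_n$ of even degree, regarded as a multiplication operator,
\[
\int_{S^{[n]}}\gamma\cdot c(T_{S^{[n]}})=\str(\pr_nW\gamma\,|\,H_n).
\]
\end{theorem}

It follows from~\eqref{eq:heis} that
\begin{equation}\label{eq:commW}
[\fa_j,W]=-W\qquad\text{for every }j\neq0 .
\end{equation}

\subsection{Lagrange inversion}

We write $\CT$ for the constant term of a Laurent series, and $\Res$ for the coefficient of the $(-1)$-st power of the variable.

\begin{lemma}\label{lem:lagrange}
Let $J(w)=w+\sum_{k\geq1}\kappa_kw^{-k}$ have coefficients in a commutative $\Q$-algebra, and let $Y(x)$ be its compositional inverse. Put $M_m=\CT J^m$. Then
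\begin{equation}\label{eq:lagrange}
Y(x)=x\exp\Big(-\sum_{m\geq1}\frac{M_m}{m}x^{-m}\Big),\qquad \kappa_k=-\frac1k\Res Y(x)^k .
\end{equation}
In particular there are universal polynomials $\Pi_k$ over $\Q$ with $\kappa_k=\Pi_k(M_2,\dots,M_{k+1})$.
\end{lemma}

\begin{proof}
The residue of a differential is unchanged by the substitution $w=Y(x)$. Therefore
\[
M_m=\Res J^m\,\frac{dw}w=\Res x^m\,d\log Y,\qquad
\kappa_k=\Res Jw^{k-1}dw=\frac1k\Res x\,d(Y^k)=-\frac1k\Res Y^kdx .
\]
The first identity determines $d\log Y$, and hence $Y$. Finally $M_1=0$.
\end{proof}

\section{Reduction to constant terms}\label{sect:trace}

\subsection{The classes of the strata as multiplication operators}

\begin{lemma}\label{lem:cup}
The cup product with $[Z_\bk^{[n]}]$ is the restriction to $H_n$ of the operator
\[
\prod_{i=1}^r(-1)^{k_i}\,\Pi_{k_i}(\fM_2,\dots,\fM_{k_i+1}).
\]
\end{lemma}

\begin{proof}
Consider the space $\Q[[\fa_{-1},\fa_{-2},\dots]]\one$. Since the $\fa_j$ commute, \eqref{eq:unit} shows that on this space $\fa_1$ acts as $-1$, and $\fa_j$ acts as $0$ for $j>1$. So $\fM_m$ acts as
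\[
\CT\Big(-z^{-1}+\sum_{k\geq1}\fa_{-k}z^k\Big)^m=\CT\Big(w+\sum_{k\geq1}(-1)^k\fa_{-k}w^{-k}\Big)^m,\qquad w=-z^{-1}.
\]
By Lemma~\ref{lem:lagrange}, $\Pi_k(\fM_2,\dots,\fM_{k+1})$ acts as $(-1)^k\fa_{-k}$. Hence the operator in the statement sends $\one$ to the class~\eqref{eq:class}. By Theorem~\ref{thm:LQW} this operator is a cup product, so it is the cup product with its value on the unit.
\end{proof}

\subsection{The trace}

From now on we set
\begin{equation}\label{eq:u}
u(z)=\sum_{j\neq0}\frac{z^j}{1-q^j},\qquad
M_m=\CT u^m=\sum_{j_1+\dots+j_m=0}\ \prod_{i=1}^m\frac1{1-q^{j_i}} .
\end{equation}
For $j<0$ the series $(1-q^j)^{-1}$ is divisible by $q^{|j|}$. So for $m\geq 1$ the sum defining $M_m$ converges in $\Z[[q]]$, and has no constant term. Note that
\begin{equation}\label{eq:M2}
M_0=1,\qquad M_1=0,\qquad M_2=-2N,\qquad\text{where }N=\sum_wb_w=\sum_n\sigma(n)q^n.
\end{equation}
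We define $Y(x)$ and $\kappa_k$ from these $M_m$ by~\eqref{eq:lagrange}. We let $J(w)=w+\sum_k\kappa_kw^{-k}$ be the inverse of $Y$, and we \emph{define}
\begin{equation}\label{eq:defI}
I_k=(-1)^k\kappa_k=\frac{(-1)^{k+1}}k\Res Y(x)^k .
\end{equation}

\begin{proposition}\label{prop:trace}
Equation~\eqref{eq:main} holds with the series $I_k$ of~\eqref{eq:defI}.
\end{proposition}

\begin{proof}
For a monomial $P$ in the operators $\fa_j$, put
\[
\mathcal{T}(P)=\sum_nq^n\str(\pr_nWP\,|\,H_n).
\]
The operator $\fa_j$ is even and maps $H_n$ to $H_{n-j}$. By cyclicity of the supertrace and~\eqref{eq:commW},
\[
\mathcal{T}(P\fa_j)=q^j\sum_nq^n\str(\pr_n\fa_jWP\,|\,H_n)=q^j\big(\mathcal{T}(\fa_jP)-\mathcal{T}(P)\big).
\]
As $\fa_j$ commutes with $P$, this gives $\mathcal{T}(P\fa_j)=(1-q^{-j})^{-1}\mathcal{T}(P)$. By induction,
\[
\mathcal{T}(\fa_{j_1}\cdots\fa_{j_s})=\mathcal{T}(1)\prod_{i=1}^s\frac1{1-q^{-j_i}}.
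\]
A monomial whose positive indices sum to $d$ kills $H_n$ for $n<d$. We may therefore sum this identity over the terms of a product of operators $\fM_m$, and we find
\[
\mathcal{T}(\fM_{m_1}\cdots\fM_{m_s})=\mathcal{T}(1)\,M_{m_1}\cdots M_{m_s}.
\]
By Theorem~\ref{thm:CO} and Lemma~\ref{lem:cup}, the left side of~\eqref{eq:main} equals $\mathcal{T}(1)\prod_i(-1)^{k_i}\kappa_{k_i}$. Finally, $\mathcal{T}(1)=\sum_n e(S^{[n]})q^n=\prod_m(1-q^m)^{-e(S)}$ by Theorem~\ref{thm:CO} and G\"ottsche's formula~\cite{Got}.
\end{proof}

\section{Dimers and hyperplane arrangements}\label{sect:dimers}

\subsection{A Toeplitz determinant}

Let $T_L$ be the $L\times L$ matrix with zero diagonal and entries $(1-q^{i-j})^{-1}$ for $i\neq j$. Put $Q_L(x)=\det(x-T_L)$. Limits of series in $x^{-1}$ are taken coefficientwise, in the $q$-adic topology.

\begin{lemma}\label{lem:limit}
We have $Y(x)=\lim_{L\to\infty}Q_{L+1}(x)/Q_L(x)$.
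\end{lemma}

\begin{proof}
Since $\log(x^{-L}Q_L)=-\sum_m\frac1m\tr(T_L^m)x^{-m}$, we must show that $\tr T_{L+1}^m-\tr T_L^m$ tends to $M_m$. This difference is a sum over the closed walks of length $m$ in $\{1,\dots,L+1\}$ which visit $L+1$. A sequence of steps $(j_1,\dots,j_m)$ with sum zero arises from exactly one such walk if its partial sums range over an interval of length at most $L$, and from none otherwise. In the second case its negative steps have total length greater than $L$, so its term in~\eqref{eq:u} is divisible by $q^{L+1}$.
\end{proof}

\begin{lemma}\label{lem:matching}
We have
\[
Q_L(x)=\sum_{\mathcal{M}}x^{L-2|\mathcal{M}|}\prod_{\{i,j\}\in\mathcal{M}}b_{|i-j|},
\]
where $\mathcal{M}$ runs over the collections of disjoint two-element subsets of $\{1,\dots,L\}$.
\end{lemma}

\begin{proof}
Put $t_i=q^i$, so that the $(i,j)$ entry of $T_L$ is $t_j/(t_j-t_i)$. Expand the determinant, and group the permutations according to their partition into orbits. The sign of a permutation depends only on this partition. A fixed point contributes $x$, and an orbit $\{i,j\}$ contributes $t_it_j/(t_i-t_j)^2=b_{|i-j|}$. It remains to show that, for a set $O$ with at least three elements,
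\[
\sum_{\pi}\ \prod_{i\in O}\frac1{t_{\pi(i)}-t_i}=0,
\]
where $\pi$ runs over the cyclic permutations of $O$.

Fix $o\in O$ and a cyclic permutation $\pi'$ of $O\setminus\{o\}$. Inserting $o$ between $i$ and $\pi'(i)$ multiplies the product for $\pi'$ by
\[
\frac{t_{\pi'(i)}-t_i}{(t_o-t_i)(t_{\pi'(i)}-t_o)}=\frac1{t_o-t_i}-\frac1{t_o-t_{\pi'(i)}} .
\]
The sum of these factors over $i$ telescopes to zero.
\end{proof}

\subsection{The powers of $Y$}

We use Whitney's formula
\begin{equation}\label{eq:whitney}
\chi_\bw(t)=\sum_{\mathcal{B}}(-1)^{|\mathcal{B}|}\,t^{\dim\bigcap\mathcal{B}},
\end{equation}
where $\mathcal{B}$ runs over the subsets of $\mathcal{A}_\bw$ with nonempty intersection~\cite{Sta}.

\begin{proposition}\label{prop:power}
For an indeterminate $t$,
\[
\big(Y(x)/x\big)^t=\sum_{g\geq0}\frac{x^{-2g}}{g!}\sum_{\bw\in\Z_{>0}^g}\chi_\bw(t)\,b_\bw .
\]
\end{proposition}

\begin{proof}
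By Lemma~\ref{lem:matching},
\[
x^{-L}Q_L=\sum_{g\geq 0}\frac{x^{-2g}}{g!}\sum_\bw\nu_L(\bw)\,b_\bw .
\]
Here $\nu_L(\bw)$ is the number of $y\in\Z^g$ which lie on no hyperplane of $\mathcal{A}_\bw$, and for which every dimer $\{y_i,y_i+w_i\}$ is contained in $\{1,\dots,L\}$.

We compute $\nu_L(\bw)$ by inclusion and exclusion over the subsets $\mathcal{B}\subset\mathcal{A}_\bw$ with nonempty intersection. Such a subset defines a graph on $\{1,\dots,g\}$, and $\dim\bigcap\mathcal{B}$ is the number of components of this graph. We call $\mathcal{B}$ connected if the graph is connected. In that case $\mathcal{B}$ fixes the relative positions of the dimers. Their union has a diameter $s(\mathcal{B})\leq\sum_iw_i$, and it can be placed in $\{1,\dots,L\}$ in $\max(L-s(\mathcal{B}),0)$ ways. For general $\mathcal{B}$ the number of placements is the product of these numbers over the components. The exponential formula gives
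\[
\log(x^{-L}Q_L)=\sum_{g\geq1}\frac{x^{-2g}}{g!}\sum_\bw b_\bw\sum_{\mathcal{B}\ \mathrm{connected}}(-1)^{|\mathcal{B}|}\max(L-s(\mathcal{B}),0).
\]
Replacing $L$ by $L+1$ increases the last factor by $1$ whenever $s(\mathcal{B})\leq L$. The remaining terms have $b_\bw$ divisible by $q^{L+1}$. So Lemma~\ref{lem:limit} yields
\[
\log(Y/x)=\sum_{g\geq1}\frac{x^{-2g}}{g!}\sum_\bw b_\bw\sum_{\mathcal{B}\ \mathrm{connected}}(-1)^{|\mathcal{B}|}.
\]
Multiply by $t$ and apply the exponential formula again. Each $\mathcal{B}$ now receives one factor $t$ for each component, and we conclude by~\eqref{eq:whitney}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Proposition~\ref{prop:power}, the series $Y^k$ contains only the powers $x^{k-2g}$. Its residue is therefore zero for $k$ even. For $k=2g-1$ its residue is $\frac1{g!}\sum_\bw\chi_\bw(k)b_\bw$. Now apply~\eqref{eq:defI} and Proposition~\ref{prop:trace}.
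\end{proof}

\section{The recursion and the signs}\label{sect:sign}

Put $D=q\,\partial_q$ and $V=D^2N$, with $N$ as in~\eqref{eq:M2}.

\subsection{A differential equation for the constant terms}

\begin{proposition}\label{prop:wave}
For every $m\geq0$ we have $D^2M_{m+2}=-(m+2)(m+1)\,V M_m$.
\end{proposition}

\begin{proof}
We may take $q$ to be a complex number with $0<|q|<1$. Then $u$ is holomorphic on the annulus $|q|<|z|<1$, and $\CT$ is an integral over a circle. A prime will denote $z\,\partial_z$. Jacobi's triple product
\[
\theta=\sum_{n\in\Z}(-1)^nq^{n(n-1)/2}z^n=\prod_{j\geq1}(1-q^j)(1-q^{j-1}z)(1-q^j/z)
\]
shows that $u=-\theta'/\theta$ and $2D\theta=\theta''-\theta'$. Hence $2D\log\theta=-u'+u^2+u$. Introduce
\[
v=u',\qquad \delta f=Df+\big(u+\tfrac12\big)f' .
\]
Differentiating the equation for $\log\theta$ once and twice gives
\begin{equation}\label{eq:burgers}
\delta u=\tfrac12v',\qquad \delta v=\tfrac12v''-v^2 .
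\end{equation}
The function $v=\sum_{j\in\Z}q^jz/(1-q^jz)^2$ differs from the Weierstrass function of $\log z$ by a constant. So there are functions $\alpha,\beta,\gamma$ of $q$ alone with
\begin{equation}\label{eq:wp}
(v')^2=4v^3+\alpha v^2+\beta v+\gamma,\qquad v''=6v^2+\alpha v+\tfrac12\beta .
\end{equation}

Fix a parameter $\xi$, and write $\langle f\rangle=\CT(fe^{\xi u})$. Thus $\langle1\rangle=\sum_mM_m\xi^m/m!$. The constant term of a derivative vanishes, so
\[
\langle v\rangle=0,\qquad \langle f'\rangle=-\xi\langle fv\rangle,\qquad D\CT(f)=\CT(\delta f+vf).
\]
The last identity and~\eqref{eq:burgers} give
\[
D\langle f\rangle=\big\langle\delta f+vf+\tfrac\xi2fv'\big\rangle .
\]
For $f=1$ we obtain $D\langle1\rangle=\frac\xi2\langle v'\rangle=-\frac{\xi^2}2\langle v^2\rangle$. For $f=v^2$ we use $\xi\langle v^2v'\rangle=-\langle(vv')'\rangle$, and then~\eqref{eq:wp}, to obtain
\[
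D\langle v^2\rangle=\big\langle\tfrac12vv''-\tfrac12(v')^2-v^3\big\rangle=\big\langle-\tfrac14\beta v-\tfrac12\gamma\big\rangle=-\tfrac12\gamma\,\langle1\rangle .
\]
Therefore $D^2\langle1\rangle=\frac14\gamma\,\xi^2\langle1\rangle$. Comparing the coefficients of $\xi^2$ and using $M_2=-2N$, we find $\frac14\gamma=-V$. The coefficient of $\xi^{m+2}$ is the assertion.
\end{proof}

\subsection{Exchanging the variables}

Let $E=w\,\partial_w$, and put
\[
\rho(w)=\sum_{k\geq1}\frac{I_k}{k}w^{-k}.
\]
Since $I_k$ vanishes for even $k$, we have $\kappa_k=-I_k$ for all $k$. Hence $J=w+E\rho$.

\begin{proposition}\label{prop:pde}
We have $(w+E^2\rho)\,D^2\rho=V+(DE\rho)^2$.
\end{proposition}

\begin{proof}
Let $\ell(x)=\log x-\sum_{m\geq 1}\frac1mM_mx^{-m}$ be the logarithm of $Y$. Proposition~\ref{prop:wave} says that
\begin{equation}\label{eq:wave}
D^2\ell=-V\,\partial_x^2\ell .
\end{equation}
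Change coordinates by $x=J(w)$, so that $\ell=\log w$. The operator $\partial_x$ becomes $(EJ)^{-1}E$. The operator $D$ at fixed $x$ becomes $D-(DJ/EJ)E$, where $D$ is now taken at fixed $w$. The first derivatives of $\ell$ are thus $1/EJ$ and $-DJ/EJ$, and the two sides of~\eqref{eq:wave} become
\[
-\frac1{EJ}\Big(D^2J-E\frac{(DJ)^2}{EJ}\Big)\qquad\text{and}\qquad-\frac{V}{EJ}\,E\frac1{EJ}.
\]
Consequently
\[
E\big(D^2\rho\big)=D^2J=E\,\frac{V+(DJ)^2}{EJ}.
\]
Both $D^2\rho$ and $(V+(DJ)^2)/EJ$ involve only negative powers of $w$, so they are equal. It remains to substitute $DJ=DE\rho$ and $EJ=w+E^2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
We computed $I_1=N$ in Section~\ref{sect:examples}. For $k\geq3$, the coefficient of $w^{1-k}$ in Proposition~\ref{prop:pde} reads
\[
\frac1kD^2I_k=\sum_{i+j=k-1}\frac1{ij}\big(ij\,DI_i\,DI_j-i^2\,I_i\,D^2I_j\big).
\]
Take the coefficient of $q^n$. The term $I_i[a]I_j[b]/ij$ appears with the factor $ijab-i^2b^2$. Averaging over the symmetry $(i,a)\leftrightarrow(j,b)$ replaces this factor by $-\frac12(ib-ja)^2$, which proves~\eqref{eq:rec}.

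We next show, by induction on $g$, that $(-1)^{g-1}I_{2g-1}[n]$ is nonnegative for all $n$ and positive for $n\geq2g-1$. This is clear for $g=1$. Let $k=2g-1\geq3$. A nonzero term of~\eqref{eq:rec} has $i=2g'-1$ and $j=2g''-1$ with $g'+g''=g$. With the minus sign in front of the sum, it has sign
\[
-(-1)^{g'-1}(-1)^{g''-1}=(-1)^{g-1}.
\]
So there is no cancellation. For $n\geq k$, consider the term with $i=a=1$, $j=k-2$ and $b=n-1$. It has $ib-ja=n-k+1\neq0$, and $I_{k-2}[n-1]\neq0$ by induction. Hence $I_k[n]\neq0$.

Finally, if $e(S)\geq0$ then $\prod_m(1-q^m)^{-e(S)}$ has nonnegative coefficients and constant term $1$. The last assertion therefore follows from~\eqref{eq:main}.
\end{proof}

\section{Generalized Kummer varieties}\label{sect:kummer}

\begin{proof}[Proof of Corollary~\ref{cor:kummer}]
Let $\Sigma:A^{[n]}\to A$ be the summation map. It is smooth, with fiber $K_{n-1}$ over $0$. So $c(T_{K_{n-1}})$ is the restriction of $c(T_{A^{[n]}})$, and the number to be computed is
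\[
\int_{D_k}c(T_{A^{[n]}})\cdot\Sigma^*\pt .
\]

Let $Z=Z^{[n]}_{(k)}$ be the punctual stratum at the origin, and let $\tau:A\times Z\to D_k$ be given by translation. A general member of $D_k$ has exactly one multiple point, so $\tau$ is birational. The differential of the translation action identifies $\tau^*T_{A^{[n]}}$ with the pullback of $T_{A^{[n]}}|_Z$ along the projection $A\times Z\to Z$. Moreover
\[
\Sigma\tau(a,\zeta)=na+\Sigma(\zeta).
\]
This map has degree $n^4$ on each fiber $A\times\{\zeta\}$. So the class $\tau^*\Sigma^*\pt$ pushes forward to $n^4[Z]$. By the projection formula our integral is $n^4\int_Zc(T_{A^{[n]}})$. Since $e(A)=0$, Theorem~\ref{thm:formula} identifies this with $n^4I_k[n]$. Its sign is given by Theorem~\ref{thm:sign}.
\end{proof}

Theorem~\ref{thm:sign} determines the sign of the whole sum~\eqref{eq:packing}. For $g\leq2$ we saw in Section~\ref{sect:examples} that the individual terms have this sign too, when they are nonzero. We do not know whether this holds in general.

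\begin{question}
Is $(-1)^{g-1}\chi_\bw(2g-1)\geq0$ for every $\bw\in\Z_{>0}^g$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACCX} V.~Alekseev, A.~Chakravarty, D.~Choi and S.~Xu, \emph{Qin's quasimodularity conjecture for Hilbert schemes of points}, arXiv:2609.33884.

\bibitem{Ath} C.~A.~Athanasiadis, \emph{Characteristic polynomials of subspace arrangements and finite fields}, Adv. Math. 122 (1996), 193--233.

\bibitem{Bia} P.~Biane, \emph{Representations of symmetric groups and free probability}, Adv. Math. 138 (1998), 126--181.

\bibitem{Boi} S.~Boissi\`ere, \emph{Chern classes of the tangent bundle on the Hilbert scheme of points on the affine plane}, J. Algebraic Geom. 14 (2005), 761--787.

\bibitem{BN} S.~Boissi\`ere and M.~Nieper-Wi{\ss}kirchen, \emph{Generating series in the cohomology of Hilbert schemes of points}, LMS J. Comput. Math. 10 (2007), 254--270.

\bibitem{CO} E.~Carlsson and A.~Okounkov, \emph{Exts and vertex operators}, Duke Math. J. 161 (2012), 1797--1815.

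\bibitem{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001), 81--100.

\bibitem{Got} L.~G\"ottsche, \emph{The Betti numbers of the Hilbert scheme of points on a smooth projective surface}, Math. Ann. 286 (1990), 193--207.

\bibitem{LS} M.~Lehn and C.~Sorger, \emph{The cup product of Hilbert schemes for K3 surfaces}, Invent. Math. 152 (2003), 305--329.

\bibitem{Li} P.~Li, \emph{The complex genera, symmetric functions and multiple zeta values}, arXiv:2112.01192.

\bibitem{LQW} W.-P.~Li, Z.~Qin and W.~Wang, \emph{Hilbert schemes and $\mathcal{W}$ algebras}, Int. Math. Res. Not. (2002), no.~27, 1427--1456.

\bibitem{Mac} P.~A.~MacMahon, \emph{Divisors of numbers and their continuations in the theory of partitions}, Proc. London Math. Soc. (2) 19 (1921), 75--113.

\bibitem{Moz} S.~Mozgovoy, \emph{Integrals over Hilbert schemes and multiple $q$-zeta values}, arXiv:2611.16768.

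\bibitem{Nak} H.~Nakajima, \emph{Heisenberg algebra and Hilbert schemes of points on projective surfaces}, Ann. of Math. 145 (1997), 379--388.

\bibitem{NO} N.~Nekrasov and A.~Okounkov, \emph{Seiberg--Witten theory and random partitions}, in: The Unity of Mathematics, Progr. Math. 244, Birkh\"auser, 2006, 525--596.

\bibitem{NW} M.~Nieper-Wi{\ss}kirchen, \emph{On the Chern numbers of generalised Kummer varieties}, Math. Res. Lett. 9 (2002), 597--606.

\bibitem{OSV} G.~Oberdieck, J.~Song and C.~Voisin, \emph{Hilbert schemes of K3 surfaces, generalized Kummer, and cobordism classes of hyper-K\"ahler manifolds}, Pure Appl. Math. Q. 18 (2022), 1723--1748.

\bibitem{QY} Z.~Qin and F.~Yu, \emph{On Okounkov's conjecture connecting Hilbert schemes of points and multiple $q$-zeta values}, Int. Math. Res. Not. (2018), no.~2, 321--361.

\bibitem{SK} K.~Sawada and T.~Kotera, \emph{Integrability and a solution for the one-dimensional $N$-particle system with inversely quadratic pair potentials}, J. Phys. Soc. Japan 39 (1975), 1614--1618.

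\bibitem{Sta} R.~P.~Stanley, \emph{An introduction to hyperplane arrangements}, in: Geometric Combinatorics, IAS/Park City Math. Ser. 13, Amer. Math. Soc., 2007, 389--496.

\end{thebibliography}

\end{document}
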